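\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{notation}{Notation}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ave}{\mathbb{E}}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title[Dense subsets of products of finite sets]{The Sharp Growth Rate for Dense Subsets of Products of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Todorcevic and Tyros showed that if the finite sets $H_q$ grow fast enough, then every subset of $\bigcup_k\prod_{q<k}H_q$ of upper density at least $\delta$ contains infinitely many levels of a product $\prod_q I_q$, where $I_q\subseteq H_q$ has prescribed cardinality $m_q$. Their bound for $|H_q|$ is a tower whose height grows with $q$. In this note we show that the optimal rate is
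\[|H_q|=m_q\big(\delta^{-2}+o(1)\big)^{m_0m_1\cdots m_{q-1}}.\]
The upper bound holds for arbitrary sequences of measurable subsets of $\prod_qH_q$, while below this rate one cannot guarantee even two levels. We also show that the underlying Ramsey theorem for $r$ colors has the same optimal rate, with $r^2$ in place of $\delta^{-2}$.
\end{abstract}
\maketitle

\section{Introduction}

A Ramsey theorem and its density version both raise the question of how large the ambient structure has to be, and the known upper and lower bounds rarely meet. For products of finitely many finite sets a good deal is known. Dense sets contain subproducts by the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{Er}. Cooper, Fenner and Purewal \cite{CFP} showed that, for fixed $k$, the least volume of a $k$-dimensional grid which cannot be $r$-colored without a monochromatic $2\times\cdots\times2$ subproduct is of order $r^{2^k-1}$. For infinitely many factors the known bounds are far larger. Di Prisco, Llopis and Todorcevic proved a partition theorem for Borel colorings with bounds of Ackermann type \cite{DLT1}, and later a parametrized version of it (\cite{DLT2}, see also \cite[Chapter 3]{To}). Shelah and Zapletal \cite{SZ} improved these results and extended them to submeasures. The density version is due to Todorcevic and Tyros \cite{TT}, and Tyros \cite{Ty} added arithmetic structure to its conclusion. In this note we find the optimal growth rate in the theorem of Todorcevic and Tyros, as well as in the coloring theorem that it generalizes.

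Throughout, $\nn=\{0,1,\ldots\}$, $(m_q)_q$ is a sequence of positive integers, and $(H_q)_q$ is a sequence of finite sets with $n_q=|H_q|\meg m_q$. We write
\[X_k=\prod_{q<k}H_q,\qquad M_k=\prod_{q<k}m_q,\qquad N_k=\prod_{q<k}\binom{n_q-1}{m_q-1}.\]
A \emph{$k$-box} is a set $\prod_{q<k}I_q$ with $I_q\subseteq H_q$ and $|I_q|=m_q$. Thus a $k$-box has $M_k$ points, and each point of $X_k$ lies in $N_k$ such boxes. The letter $\mu$ stands for the uniform product probability measure on any product of the sets $H_q$.

Call $(n_q)_q$ \emph{$\delta$-good} if, whenever $D_k\subseteq X_k$ and $\limsup_k\mu(D_k)\meg\delta$, there are $I_q\subseteq H_q$ with $|I_q|=m_q$ such that $\prod_{q<k}I_q\subseteq D_k$ for infinitely many $k$. Call it \emph{$r$-Ramsey} if for every $r$-coloring of $\bigcup_kX_k$ there are such sets $I_q$ with $\prod_{q<k}I_q$ monochromatic for infinitely many $k$. A $(1/r)$-good sequence is clearly $r$-Ramsey.

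It is proved in \cite{TT} that good sequences exist. When all $m_q\meg2$, the condition imposed there forces $n_q\meg2^{n_0\cdots n_{q-1}}$, and the resulting estimate for $n_q$ is a tower of $q+1$ exponentials. We are not aware of an earlier bound of fixed height. Our first result is the following.

\begin{thm}\label{upper}
Let $0<\delta\mik1$ and $\ee>0$, and assume that
\begin{equation}\label{growth}
n_q\meg\frac{2m_q}{\ee}\Big(\frac{1+\ee}{\delta}\Big)^{2M_q}\quad\text{for all }q\in\nn.
\end{equation}
Then for every sequence $(A_k)_k$ of measurable subsets of $\prod_qH_q$ which satisfies $\limsup_k\mu(A_k)\meg\delta$, there are a sequence $(I_q)_q$ and an infinite set $L\subseteq\nn$ such that
\begin{enumerate}
\item[(i)] $I_q\subseteq H_q$ and $|I_q|=m_q$ for all $q\in\nn$, and
\item[(ii)] $\prod_qI_q\subseteq A_k$ for all $k\in L$.
\end{enumerate}
In particular, $(n_q)_q$ is $\delta$-good.
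\end{thm}

The last assertion is the case where $A_k$ is the cylinder over $D_k$. It contains the main theorem of \cite{TT}, as one may take $D_k=\emptyset$ outside a given infinite set of levels.

For a single level, the classical counting argument needs only the exponent $M_q$ in \eqref{growth}. The next result shows that the factor $2$ is nevertheless necessary, and that it is needed already for two levels.

\begin{thm}\label{lower}
Let $0<\delta<1$. Assume that $m_q\meg2$ for infinitely many $q$ and that
\[\liminf_kN_k^{1/M_k}\mik\delta^{-2}.\]
Then there are an infinite set $L\subseteq\nn$ and sets $D_k\subseteq X_k$ with $\mu(D_k)\meg\delta$, for $k\in L$, with the following property. For every choice of $I_q\subseteq H_q$ with $|I_q|=m_q$, the inclusion $\prod_{q<k}I_q\subseteq D_k$ holds for at most one $k\in L$.
\end{thm}

The same obstruction is present for colorings.

\begin{thm}\label{color}
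Let $r\meg2$ be an integer. Assume that $m_q\meg2$ for infinitely many $q$ and that $\limsup_q(n_q/m_q)^{1/M_q}\mik r^2$. Then $(n_q)_q$ is not $r$-Ramsey.
\end{thm}

Together these theorems locate the threshold exactly, endpoint included.

\begin{cor}\label{threshold}
Assume that $m_q\meg2$ for infinitely many $q$. Let $0<\delta<1$, $r\meg2$ and $\lambda\meg1$. Among the sequences satisfying $n_q\mik m_q\lambda^{M_q}$ for all large $q$,
\begin{enumerate}
\item[(a)] there is a $\delta$-good one if and only if $\lambda>\delta^{-2}$, and
\item[(b)] there is an $r$-Ramsey one if and only if $\lambda>r^2$.
\end{enumerate}
\end{cor}

For instance, if $m_q=2$ for all $q$, then $n_q=4\cdot16^{2^q}$ is $\frac12$-good, and the optimal rate is $(4+o(1))^{2^q}$, both for density $\frac12$ and for two colors. These results concern the rate of growth and do not classify all good sequences. Such a classification would contain the Zarankiewicz problem, which is the case $m_q=n_q=1$ for $q\meg2$. We also do not address the bounds in the arithmetic refinement \cite{Ty}.

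The proof of Theorem \ref{upper} secures the sets $A_k$ one at a time. Securing one of them means intersecting it with all the others, which squares the measure. The point is that this loss can be recovered before the next set is secured. We achieve this with a relative form of the counting argument of \cite{KST,Er}, given in the next section.

\section{The excess of a set}

\begin{notation}
For $i\mik j$ let $X_{i,j}=\prod_{i\mik q<j}H_q$ and $\Omega_i=\prod_{q\meg i}H_q$. The set $X_{i,i}$ consists of the empty sequence. An \emph{$(i,j)$-box} is a set $\prod_{i\mik q<j}I_q$ with $I_q\subseteq H_q$ and $|I_q|=m_q$. Concatenation of sequences, or of sets of sequences, is denoted by $\con$. For $A\subseteq\Omega_i$, $x\in X_{i,j}$ and nonempty $B\subseteq X_{i,j}$ we put
\[A[x]=\{y\in\Omega_j:x\con y\in A\}\quad\text{and}\quad A[B]=\bigcap_{x\in B}A[x].\]
Note that $(A\cap A')[B]=A[B]\cap A'[B]$ and $A[B][B']=A[B\con B']$. We write $[H]^m$ for the family of $m$-element subsets of $H$, $\ave$ for averages, and $t_+=\max\{t,0\}$.
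\end{notation}

\begin{defn}
Let $i\mik j$, let $A\subseteq\Omega_i$ be measurable and let $\rho\meg0$. The \emph{excess} of $A$ over $\rho$ at level $j$ is
\[\exc_j(A,\rho)=\ave_{x\in X_{i,j}}\big(\mu(A[x])-\rho\big)_+.\]
\end{defn}

Observe that $\exc_j(A,0)=\mu(A)$, and that $\exc_j(A,\rho)=(\mu(A)-\rho)_+$ when $j=i$. For $\rho=0$ the next lemma is the count of \cite{KST,Er}. For $\rho>0$ its essential feature is that the error term affects the excess only, while $\rho$ passes to $\rho^m$ with no loss.

\begin{lem}\label{count}
Let $i<j$, let $A\subseteq\Omega_i$ be measurable and let $\rho\meg0$. Then, with $m=m_i$ and $n=n_i$,
\[\ave_{I\in[H_i]^m}\exc_j(A[I],\rho^m)\meg\Big(\exc_j(A,\rho)-\frac{m-1}{n}\Big)_+^m.\]
\end{lem}

\begin{proof}
Fix $z\in X_{i+1,j}$ and set
\[C=\{x\in H_i:\mu(A[x\con z])>\rho\},\qquad u_z=\sum_{x\in C}\big(\mu(A[x\con z])-\rho\big).\]
For $y\in\Omega_j$ let $d(y)$ be the number of $x\in C$ with $y\in A[x\con z]$. Then $\int d\,d\mu=\rho|C|+u_z$. The function $t\mapsto(t-m+1)_+^m$ is convex, and at nonnegative integers it is at most $m!\binom tm$. So Jensen's inequality gives
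\[\begin{split}
\sum_{I\in[H_i]^m}\big(\mu(A[I][z])-\rho^m\big)_+
&\meg\sum_{I\in[C]^m}\big(\mu(A[I][z])-\rho^m\big)\\
&=\int\binom{d(y)}{m}d\mu(y)-\rho^m\binom{|C|}{m}\\
&\meg\frac{(\rho|C|+u_z-m+1)_+^m-(\rho|C|)^m}{m!}.
\end{split}\]
If $u_z\meg m-1$, the last expression is at least $(u_z-m+1)^m/m!$, because $(a+b)^m\meg a^m+b^m$ for $a,b\meg0$. The left-hand side is always nonnegative and $\binom nm\mik n^m/m!$. Hence in every case
\[\ave_{I\in[H_i]^m}\big(\mu(A[I][z])-\rho^m\big)_+\meg\Big(\frac{u_z}{n}-\frac{m-1}{n}\Big)_+^m.\]
Since $\ave_z(u_z/n)=\exc_j(A,\rho)$, the lemma follows by averaging over $z$ and using Jensen's inequality once more.
\end{proof}

\begin{notation}
Let $\uu$ be a nonprincipal ultrafilter on $\nn$. By a \emph{sequence in $\Omega_i$} we mean a sequence $\bA=(A_l)_l$ of measurable subsets of $\Omega_i$. We put
\[\mu(\bA)=\lim_{l\to\uu}\mu(A_l),\qquad\exc_j(\bA,\rho)=\lim_{l\to\uu}\exc_j(A_l,\rho),\]
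and also $\bA[B]=(A_l[B])_l$ and $\bA\cap A=(A_l\cap A)_l$.
\end{notation}

The average in Lemma \ref{count} is over a finite set, so it commutes with the limit along $\uu$. This gives the following.

\begin{cor}\label{countlimit}
Let $i<j$, let $\bA$ be a sequence in $\Omega_i$ and let $\rho\meg0$. Then there is $I\in[H_i]^{m_i}$ such that
\[\exc_j(\bA[I],\rho^{m_i})\meg\Big(\exc_j(\bA,\rho)-\frac{m_i-1}{n_i}\Big)_+^{m_i}.\]
\end{cor}

We next show that intersecting a sequence with a suitable one of its terms leaves a substantial excess. This is a variant of the familiar correlation inequality for events of positive measure; compare \cite[Lemma 2]{TT}.

\begin{lem}\label{select}
Let $\bA=(A_l)_l$ be a sequence in $\Omega_i$ with $a=\mu(\bA)>0$. Then for infinitely many $k$ there is $j>i$ such that $\exc_j(\bA\cap A_k,a/2)\meg a^2/4$.
\end{lem}

\begin{proof}
Let $f$ be the weak limit in $L^2(\mu)$ of $(\mathbf 1_{A_l})_l$ along $\uu$. Then $\int f\,d\mu=a$ and $\mu(\bA\cap A_k)=\int_{A_k}f\,d\mu$. Therefore
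\[\lim_{k\to\uu}\Big(\mu(\bA\cap A_k)-\frac a2\mu(A_k)\Big)=\int f^2d\mu-\frac{a^2}2\meg\frac{a^2}2.\]
So the expression in parentheses exceeds $a^2/3$ for infinitely many $k$. Given such a $k$, choose $j>i$ and $C\subseteq X_{i,j}$ such that the cylinder $\widetilde C=C\con\Omega_j$ satisfies $\mu(\widetilde C\triangle A_k)\mik a^2/24$. Keeping only the terms $x\in C$ in the definition of the excess, we get for every $l$
\[\begin{split}
\exc_j(A_l\cap A_k,a/2)&\meg\mu(A_l\cap A_k\cap\widetilde C)-\frac a2\mu(\widetilde C)\\
&\meg\mu(A_l\cap A_k)-\frac a2\mu(A_k)-\frac{a^2}{12}.
\end{split}\]
It remains to take the limit as $l\to\uu$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

In this section $\delta$, $\ee$ and $(n_q)_q$ satisfy \eqref{growth}, and we put $\theta=\delta/(1+\ee)$. Then
\begin{equation}\label{error}
\frac{m_q-1}{n_q}\mik\frac\ee2\,\theta^{2M_q}\mik\frac\ee2\,\theta^{M_q}\quad\text{for all }q\in\nn.
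\end{equation}

\begin{lem}\label{step}
Let $i<j$, $\rho\meg0$, $\tau\in\{\theta,\theta^2\}$ and $R\meg1+\ee$. Let $\bA$ be a sequence in $\Omega_i$ with $\exc_j(\bA,\rho)\meg R\tau^{M_i}$. Then there is $I\in[H_i]^{m_i}$ such that
\[\exc_j(\bA[I],\rho^{m_i})\meg R'\tau^{M_{i+1}},\]
where $R'=R$ if $m_i=1$, and $R'=R+\ee^2/4$ if $m_i\meg2$.
\end{lem}

\begin{proof}
Take $I$ from Corollary \ref{countlimit}. If $m_i=1$ there is nothing more to prove. If $m_i\meg2$, then by \eqref{error} the new excess is at least $(R-\ee/2)^{m_i}\tau^{M_{i+1}}$, and $(R-\ee/2)^{m_i}\meg(R-\ee/2)^2$. The function $R\mapsto(R-\ee/2)^2-R$ is increasing for $R\meg1+\ee$ and equals $\ee^2/4$ at $R=1+\ee$.
\end{proof}

The following lemma is the inductive step of the construction. It secures one term of the sequence and returns the same normalized lower bound that it started with.

\begin{lem}\label{block}
Assume that $m_q\meg2$ for infinitely many $q$. Let $\bA=(A_l)_l$ be a sequence in $\Omega_i$ with $\mu(\bA)\meg(1+\ee)\theta^{M_i}$. Then for infinitely many $k$ there are $j>i$ and an $(i,j)$-box $B$ such that
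\[\mu\big((\bA\cap A_k)[B]\big)\meg(1+\ee)\theta^{M_j}.\]
\end{lem}

\begin{proof}
We first apply Lemma \ref{step} repeatedly with $\rho=0$ and $\tau=\theta$. The factor $R$ never decreases, and it grows by $\ee^2/4$ whenever $m_q\meg2$. So we reach some $h\meg i$ and an $(i,h)$-box $B'$ such that
\[a=\mu(\bA[B'])\meg2(1+\ee)\theta^{M_h}.\]
By Lemma \ref{select} applied to $\bA[B']$, for infinitely many $k$ there is $j>h$ such that the sequence $\bA'=(\bA\cap A_k)[B']$ satisfies
\[\exc_j(\bA',a/2)\meg a^2/4\meg(1+\ee)\theta^{2M_h}.\]
Fix such $k$ and $j$. Now apply Lemma \ref{step} with $\tau=\theta^2$ at the coordinates $h,\ldots,j-1$, starting from $\bA'$ and $\rho=a/2$. This yields an $(h,j)$-box $B''$ with
\[\exc_j\big(\bA'[B''],(a/2)^{M_j/M_h}\big)\meg(1+\ee)\theta^{2M_j}>0.\]
Since $\bA'[B'']$ is a sequence in $\Omega_j$, the positivity of this excess means that
\[\mu(\bA'[B''])>(a/2)^{M_j/M_h}\meg(1+\ee)\theta^{M_j}.\]
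So $B=B'\con B''$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By inner regularity we may replace each $A_l$ by a closed subset, losing at most $2^{-l}$ in measure. Thus we may assume that all $A_l$ are closed. Let $\bA=(A_l)_l$, and choose the ultrafilter $\uu$ so that $\mu(\bA)\meg\delta=(1+\ee)\theta^{M_0}$.

Suppose first that $m_q=1$ for all $q\meg i$. Applying Lemma \ref{step} $i$ times with $\rho=0$ and $\tau=\theta$, we get an $i$-box $B=\prod_{q<i}I_q$ with $\mu(\bA[B])>0$. By Fatou's lemma some $y\in\Omega_i$ belongs to $A_l[B]$ for infinitely many $l$, and we set $I_q=\{y(q)\}$ for $q\meg i$.

Suppose now that $m_q\meg2$ for infinitely many $q$. We construct integers $0=j_0<j_1<\cdots$ and $k_1<k_2<\cdots$, and sets $I_q\in[H_q]^{m_q}$, such that for every $s$ the sequence
\[\bA^s=(\bA\cap A_{k_1}\cap\cdots\cap A_{k_s})\Big[\prod_{q<j_s}I_q\Big]\]
satisfies $\mu(\bA^s)\meg(1+\ee)\theta^{M_{j_s}}$. This holds for $\bA^0=\bA$. Lemma \ref{block} applied to $\bA^s$ provides $k_{s+1}$, $j_{s+1}$ and the sets $I_q$ for $j_s\mik q<j_{s+1}$.

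Let $x\in\prod_qI_q$ and $t\meg1$. For every $s\meg t$ the set $A_{k_t}[\prod_{q<j_s}I_q]$ is nonempty, so some point of $A_{k_t}$ agrees with $x$ on the first $j_s$ coordinates. As $A_{k_t}$ is closed, $x\in A_{k_t}$. Hence $L=\{k_t:t\meg1\}$ has the desired property.
\end{proof}

\section{Some calculus on boxes}

From now on $m_q\meg2$ for infinitely many $q$, so that $M_k\to\infty$. The upper and lower bounds meet because of the identity
\begin{equation}\label{telescope}
\sum_{q<k}(m_q-1)M_q=M_k-1.
\end{equation}

\begin{lem}\label{degree}
We have $\limsup_kN_k^{1/M_k}\mik\limsup_q(n_q/m_q)^{1/M_q}$.
\end{lem}

\begin{proof}
Let $\lambda$ exceed the right-hand side. Then $en_q/m_q\mik\lambda^{M_q}$ for all large $q$. Since $m^{m-1}/(m-1)!=\prod_{j=1}^{m-1}(1+1/j)^j\mik e^{m-1}$, we have $\binom{n-1}{m-1}\mik(en/m)^{m-1}$. By \eqref{telescope}, $N_k\mik C\lambda^{M_k}$ for a constant $C$ independent of $k$.
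\end{proof}

To reach the endpoints in Corollary \ref{threshold} we use random colorings with a slight negative correlation in one direction.

\begin{notation}
Fix $p$ with $m_p\meg2$. For $k>p$, a \emph{line} of $X_k$ is a set obtained by fixing all coordinates except the $p$th. A nonempty set $E\subseteq X_k$ is \emph{regular} if it meets every line in either $0$ or $m_p$ points. For example, $B\con W$ is regular whenever $p<j\mik k$, $B$ is a $j$-box and $\emptyset\neq W\subseteq X_{j,k}$. Finally, let
\[g(t)=t\Big(1-\frac{(1-t)^2}{n_p^2}\Big)^{1/m_p}.\]
This function is continuous and $0<g(t)<t$ for $0<t<1$.
\end{notation}

\begin{lem}\label{random}
Let $(\pi_1,\ldots,\pi_r)$ be a probability vector and let $k>p$. There is a random $r$-coloring of $X_k$, independent on distinct lines, such that for every color $a$
\begin{enumerate}
\item[(i)] each point has color $a$ with probability $\pi_a$, and
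\item[(ii)] each regular set $E$ is entirely of color $a$ with probability at most $g(\pi_a)^{|E|}$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to color one line, which we identify with $H_p$. Let $v_a\in\mathbb R^r$ be the $a$th unit vector minus $\pi=(\pi_1,\ldots,\pi_r)$. Then $(1-\pi_a)^2\mik\|v_a\|^2\mik2$ and $\sum_a\pi_av_a=0$. Multiply the product measure $\pi^{H_p}$ on colorings $c$ by the nonnegative weight
\[1-n_p^{-2}\sum_{\{x,y\}\in[H_p]^2}\langle v_{c(x)},v_{c(y)}\rangle.\]
For $I\subseteq H_p$, the event that $I$ is entirely of color $a$ then has mass
\[\pi_a^{|I|}\Big(1-n_p^{-2}\binom{|I|}2\|v_a\|^2\Big),\]
because pairs not contained in $I$ contribute zero. The case $|I|=0$ shows that we have a probability measure. The cases $|I|=1$ and $|I|=m_p$ give (i) and (ii).
\end{proof}

For colorings we also need the local lemma of Erd\H{o}s and Lov\'asz \cite{EL}, which was used for a single level in \cite{CFP}. We use the following form \cite[Lemma 5.1.1]{AS}. Suppose that each of finitely many events $\mathcal E_i$ is independent of the family of all the others, apart from those indexed by a set $\Gamma(i)$. If there are $\xi_i\in[0,1)$ with $\mathbb P(\mathcal E_i)\mik\xi_i\prod_{j\in\Gamma(i)}(1-\xi_j)$ for all $i$, then with positive probability none of the events occurs.

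\begin{lem}\label{local}
Let $r\meg2$ and $g(1/r)<\sigma<1$. There is $\eta>0$ with the following property. If $k>p$ and $\mathcal F$ is a family of regular subsets of $X_k$ such that
\[\sum_{E\in\mathcal F:\,x\in E}\sigma^{|E|}\mik\eta\quad\text{for all }x\in X_k,\]
then some $r$-coloring of $X_k$ has no monochromatic member of $\mathcal F$.
\end{lem}

\begin{proof}
Let $\sigma_0=g(1/r)$ and choose $\eta>0$ with $r\eta\mik1/2$ and $2n_pr\eta\mik\log(\sigma/\sigma_0)$. Color $X_k$ as in Lemma \ref{random}, with all $\pi_a=1/r$. A set $E\in\mathcal F$ is monochromatic with probability at most $r\sigma_0^{|E|}$.

Put $\xi_E=r\sigma^{|E|}\mik1/2$, and let $\Gamma(E)$ consist of the other members of $\mathcal F$ which meet a line that meets $E$. These lines have at most $n_p|E|$ points in total, so $\sum_{F\in\Gamma(E)}\xi_F\mik n_p|E|r\eta$. Since $1-\xi\meg e^{-2\xi}$ for $0\mik\xi\mik1/2$, we get
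\[\xi_E\prod_{F\in\Gamma(E)}(1-\xi_F)\meg r\sigma^{|E|}e^{-2n_p|E|r\eta}\meg r\sigma_0^{|E|}.\]
So the local lemma applies.
\end{proof}

\section{Proofs of Theorems \ref{lower} and \ref{color}}

Both proofs follow one plan. At each of a sparse sequence of levels we arrange that few boxes survive. At all later levels we destroy every copy of the survivors. For densities this is done by the standard deletion method.

\begin{proof}[Proof of Theorem \ref{lower}]
As $g$ is continuous and $g(\delta)<\delta$, we may pick $0<\gamma<1-\delta$ such that $\sigma=g(\delta+\gamma)<\delta$. The hypothesis gives $\liminf_kN_k\sigma^{2M_k}=0$. Choose $p<k_0<k_1<\cdots$ with
\begin{equation}\label{sparse}
\sum_sN_{k_s}\sigma^{2M_{k_s}}\mik\gamma^2/8.
\end{equation}
We construct sets $D_{k_s}\subseteq X_{k_s}$ such that, if $\mathcal B_s$ denotes the family of $k_s$-boxes contained in $D_{k_s}$, then
\begin{enumerate}
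\item[(a)] $\mu(D_{k_s})\meg\delta$,
\item[(b)] $M_{k_s}|\mathcal B_s|/|X_{k_s}|\mik(4/\gamma)N_{k_s}\sigma^{M_{k_s}}$, and
\item[(c)] $D_{k_s}$ contains no set $B\con z$ with $t<s$, $B\in\mathcal B_t$ and $z\in X_{k_t,k_s}$.
\end{enumerate}

Assume that this has been done for all $t<s$, and write $k=k_s$. Let $S\subseteq X_k$ be the first color class of the random coloring given by Lemma \ref{random} for the vector $(\delta+\gamma,1-\delta-\gamma)$. Obtain $D$ from $S$ by deleting all points of all sets $B\con z$ as in (c) that are contained in $S$. Then $D$ satisfies (c). The sets $B\con z$ are regular, so by (b) and \eqref{sparse} the expected measure of the deleted part is at most
\[\sum_{t<s}\frac{M_{k_t}|\mathcal B_t|}{|X_{k_t}|}\,\sigma^{M_{k_t}}\mik\frac4\gamma\sum_{t<s}N_{k_t}\sigma^{2M_{k_t}}\mik\frac\gamma2.\]
Thus the expectation of $\mu(D)$ is at least $\delta+\gamma/2$. As $\mu(D)\mik1$, the set $D$ satisfies (a) with probability at least $\gamma/2$.

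There are $|X_k|N_k/M_k$ boxes at level $k$, and each lies in $S$ with probability at most $\sigma^{M_k}$. By Markov's inequality, $D$ violates (b) with probability at most $\gamma/4$. Hence some outcome satisfies (a)--(c), and we take it as $D_{k_s}$.

Let $L=\{k_s:s\in\nn\}$. If $t<s$ and $\prod_{q<k_t}I_q\subseteq D_{k_t}$, then this box belongs to $\mathcal B_t$, and (c) shows that $\prod_{q<k_s}I_q\not\subseteq D_{k_s}$.
\end{proof}

In a coloring no point can be deleted. We use Lemma \ref{local} instead, and for this we must bound the number of surviving boxes through every point.

\begin{proof}[Proof of Theorem \ref{color}]
Choose $\sigma$ with $\max\{g(1/r),r^{-2}\}<\sigma<1/r$, and let $\eta$ be given by Lemma \ref{local}. Since $1<r^2\sigma<1/\sigma$, there are $\lambda>r^2$ and $\tau$ with
\[1<\lambda\sigma<\tau<1/\sigma.\]
Put $t_q=\lceil m_q\tau^{M_q}\rceil$ and $w_q=N_q\binom{n_q-1}{t_q-1}\sigma^{t_qM_q}$. For large $q$ we have $n_q\mik m_q\lambda^{M_q}$ and, by Lemma \ref{degree}, $N_q\mik\lambda^{M_q}$. Using $\binom{n-1}{t-1}\mik(en/t)^t$, we get for all large $q$
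\[w_q\mik\lambda^{M_q}\big(e(\lambda\sigma/\tau)^{M_q}\big)^{t_q}\mik\lambda^{M_q}\exp(-\tau^{M_q})\mik2^{-M_q}.\]
The integers $M_q$ with $m_q\meg2$ are pairwise distinct. So we may fix $q_0>p$ such that the set $Q=\{q\meg q_0:m_q\meg2\}$ satisfies $\sum_{q\in Q}w_q\mik\eta/2$.

For $k\meg q_0$ let $\mathcal T_k$ be the family of all sets $B\con T\con z$, where $q\in Q$, $q<k$, $B$ is a $q$-box, $T\in[H_q]^{t_q}$ and $z\in X_{q+1,k}$. These sets are regular. For a given $q$ they have $t_qM_q$ points, and each point of $X_k$ lies in $N_q\binom{n_q-1}{t_q-1}$ of them. Therefore
\begin{equation}\label{thick}
\sum_{E\in\mathcal T_k:\,x\in E}\sigma^{|E|}\mik\eta/2\quad\text{for all }x\in X_k.
\end{equation}
Set $\Delta_k=N_{q_0}\prod_{q_0\mik q<k}\binom{t_q-1}{m_q-1}$.

\medskip
\noindent\textbf{Claim.} If a coloring of $X_k$ has no monochromatic member of $\mathcal T_k$, then every $x\in X_k$ lies in at most $\Delta_k$ monochromatic $k$-boxes.

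\begin{proof}[Proof of Claim]
We choose the sides $I_0,\ldots,I_{k-1}$ of such a box in order. There are at most $N_{q_0}$ choices for the first $q_0$ sides, and $I_q$ is determined when $m_q=1$. Let $q\in Q$ with $q<k$, and suppose that $B=\prod_{j<q}I_j$ has been chosen. Let $z$ be the restriction of $x$ to the coordinates above $q$. Fewer than $t_q$ elements $y\in H_q$ are such that $B\con y\con z$ is entirely of the color of $x$. The set $I_q$ consists of such elements and contains $x(q)$. So there are at most $\binom{t_q-1}{m_q-1}$ choices for it.
\end{proof}

Apply Lemma \ref{degree} to the sequence which equals $n_q$ for $q<q_0$ and $t_q$ afterwards. It gives $\limsup_k\Delta_k^{1/M_k}\mik\tau<1/\sigma$. Hence there are $q_0\mik k_0<k_1<\cdots$ with
\begin{equation}\label{sparse2}
\sum_s\Delta_{k_s}\sigma^{M_{k_s}}\mik\eta/2.
\end{equation}
We construct $r$-colorings $c_s$ of $X_{k_s}$ such that $c_s$ is not constant on any of the following sets:
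\begin{enumerate}
\item[(a)] the members of $\mathcal T_{k_s}$;
\item[(b)] the sets $B\con z$, where $s'<s$, $B$ is a $k_{s'}$-box on which $c_{s'}$ is constant, and $z\in X_{k_{s'},k_s}$.
\end{enumerate}
Assume that $c_{s'}$ has been chosen for all $s'<s$. By the Claim, for each $s'<s$ every point of $X_{k_s}$ lies in at most $\Delta_{k_{s'}}$ of the corresponding sets in (b). These sets are regular and have $M_{k_{s'}}$ points. By \eqref{thick} and \eqref{sparse2}, the family of all sets in (a) and (b) satisfies the hypothesis of Lemma \ref{local}, which provides $c_s$.

Finally, for $x\in X_k$ with $k_s\mik k<k_{s+1}$ let $c(x)=c_s(x\upharpoonright k_s)$, and define $c$ arbitrarily on the levels below $k_0$. Suppose that $\prod_{q<k}I_q$ is monochromatic under $c$ for infinitely many $k$. Then there are $s'<s$ such that $c_{s'}$ is constant on $\prod_{q<k_{s'}}I_q$ and $c_s$ is constant on $\prod_{q<k_s}I_q$. This contradicts (b).
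\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $\lambda>\delta^{-2}$, pick $\ee>0$ with $(1+\ee)^2\delta^{-2}<\lambda$, and let $n_q$ be the least integer satisfying \eqref{growth}. This sequence is $\delta$-good by Theorem \ref{upper}, and $n_q\mik m_q\lambda^{M_q}$ for all large $q$ because $M_q\to\infty$. Taking $\delta=1/r$ gives the corresponding half of (b).

Conversely, let $n_q\mik m_q\lambda^{M_q}$ for all large $q$. If $\lambda\mik\delta^{-2}$, then Lemma \ref{degree} and Theorem \ref{lower}, with $D_k=\emptyset$ for $k\notin L$, show that $(n_q)_q$ is not $\delta$-good. If $\lambda\mik r^2$, then it is not $r$-Ramsey by Theorem \ref{color}.
\end{proof}

\end{document}
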